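\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{quoted}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{quoted}
\newtheorem*{quotedthm}{}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title[The threshold for uniform eventowns]{The threshold for uniform eventowns from an inverse theorem for self-dual codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an error \(o(\sqrt k)\), how large \(n\) must be for unions of pairs to form the largest family of \(k\)-subsets of an \(n\)-set with even intersections: the threshold is \(2k+2\sqrt k\) if \(k\equiv2\pmod 4\), and \(2k+\sqrt{12k\ln2}\) if \(k\equiv0\pmod 4\).
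\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the best known applications of linear algebra to combinatorics is the eventown theorem of Berlekamp and Graver \cite{Be,Gr}. A family of subsets of an \(n\)-set is an \emph{eventown} if any two members, distinct or not, share an even number of points. The theorem says that such a family has at most \(2^{\lfloor n/2\rfloor}\) members. The unions of \(\lfloor n/2\rfloor\) fixed disjoint pairs reach this bound, and so does every other maximal self-orthogonal binary code.

If all members must have the same even size \(k\), counting dimensions is no longer enough. The unions of \(k/2\) of the pairs form the \emph{atomic family}, of size
\[
N=\binom{\lfloor n/2\rfloor}{k/2}.
\]
It is not always the largest one: the Golay code has \(759>\binom{12}{4}\) words of weight \(8\). Let \(n_0(k)\) be the least \(n_0\geq2k\) such that it is a largest one for all \(n\geq n_0\). The theorem of Deza, Erd\H{o}s and Frankl \cite{DEF} gives the bound \(N\) for even \(n>2^kk^3\), and Frankl and Tokushige \cite{FT} proved that \(n_0(k)\) is finite. The closest recent work is that of Cherkashin and Prozorov \cite{CP}, who obtain the bound together with the atomic structure of the extremal families, again for \(n\) large compared with \(k\). In coding theory, an estimate of Roychowdhury and Vatan \cite{RV} applies to all \(n>2k\), but exceeds \(N\) by a factor of order \(\sqrt k\). As far as we know, the asymptotic behavior of \(n_0(k)\) has remained open.

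We show here that \(n_0(k)\sim2k\), and we find the second term as well. The relevant parameter is
\[
\tau=\frac{(\lfloor n/2\rfloor-k)^2}{2\lfloor n/2\rfloor}.
\]
Call \((n,k)\) \emph{resonant} if \(4\mid k\) and \(n\equiv0,\pm1\pmod8\). Set \(\tau_*=\frac32\ln2\) in the resonant case, and \(\tau_*=\frac12\) otherwise.

\begin{quotedthm}[Theorem~\ref{thm:main}]
For every \(\varepsilon>0\) there is \(k_0\) such that the following holds for all even \(k\geq k_0\) and all \(n\geq2k\).
\begin{enumerate}[(i)]
\item If \(\tau\geq\tau_*+\varepsilon\), a \(k\)-uniform eventown on \(n\) points has at most \(N\) members, with equality only for an atomic family.
\item If \(\tau\leq\tau_*-\varepsilon\), there is one with more than \(N\) members.
\end{enumerate}
\end{quotedthm}

The threshold can be read off from this:

\begin{quotedthm}[Corollary~\ref{cor:threshold}]
We have \(n_0(k)=2k+(2+o(1))\sqrt k\) for \(k\equiv2\pmod4\), and \(n_0(k)=2k+(\sqrt{12\ln2}+o(1))\sqrt k\) for \(k\equiv0\pmod4\).
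\end{quotedthm}

The main tool is an inverse theorem (Proposition~\ref{prop:inverse}): a self-dual code whose weight enumerator is nearly maximal at a suitable point differs from a code of pairs by a perturbation of small rank. It leads to a local limit theorem for the weights of an arbitrary self-dual code (Theorem~\ref{thm:local}), in which the limit is a mixture of Gaussians. The two values of \(\tau_*\) come from optimizing over these mixtures.

Some of the steps have known models. Lemma~\ref{lem:chang} is a version of Chang's lemma \cite{Ch} for biased measures, and its first step resembles an argument of Karam \cite{Ka}. Lemma~\ref{lem:decay} is close to an anticoncentration result of Linial and Samorodnitsky \cite{LS}. We do not compute \(k_0\), and we do not determine the largest eventown below the threshold.

\section{Two-sided codes}

We identify subsets with vectors over \(\F\), write \(|c|\) for the weight, and denote the unit vectors by \(e_i\). For a set \(E\) of vectors we put \(W_E(z)=\sum_{c\in E}z^{|c|}=\sum_jA_j(E)z^j\). Standard facts on codes can be found in \cite{RS}.

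\begin{definition}
A code \(B\) of length \(2m\) is \emph{two-sided} if its coordinates are divided into two \(m\)-sets \(I\) and \(J\) so that \(B=\{(u,\Phi u):u\in\F^I\}\), with \(\Phi\) an invertible matrix.
\end{definition}

We write words as \(c=(u,v)\). Let \(\rho_j\in\F^I\), \(j\in J\), be the rows of \(\Phi\), and let \(\rho_T=\sum_{j\in T}\rho_j\). Then \(B^\perp=\{(\rho_T,T):T\subseteq J\}\) is two-sided too. This formula does not use invertibility, so it also shows that a self-dual code is two-sided, with \(I\) any information set. For \(\xi\in\F^I\), we call \(T\) \emph{\(\xi\)-balanced} if \(|\rho_T+\xi|=|T|\), and \emph{balanced} if this holds for \(\xi=0\).

For \(0<y\leq1\) put \(p=y^2/(1+y^2)\), and let \(\mu_p\) be the law of independent bits with mean \(p\). Let \(\mu^I_p\) and \(\mu^J_p\) be the measures on \(B\) under which \(u\), respectively \(v\), has law \(\mu_p\). We normalize the weight enumerator as follows:
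\[
R_B(p)=\frac{W_B(y)}{(1+y^2)^m}=\sum_u\sqrt{\mu_p(u)\mu_p(\Phi u)}.
\]
We also set \(p_\theta=\frac12-\sqrt{p(1-p)}\cos\theta\) and \(\hat p=\min(p,p_0)\). Note that \(\hat p\leq(2-\sqrt2)/4<0.15\).

\begin{lemma}\label{lem:basic}
Let \(B\) be two-sided, \(E\subseteq B\) and \(\xi\in\F^I\).
\begin{enumerate}[(a)]
\item \(W_E(y)\leq(1+y^2)^m\min(\mu^I_p(E),\mu^J_p(E))^{1/2}\). In particular \(R_B\leq1\).
\item \(R_B(p)=R_{B^\perp}(p_0)\).
\item If \(z=ye^{i\theta}\) and \(|\theta|\leq\pi/2\), then \(\bigl|\sum_{c\in B}(-1)^{\xi\cdot u}z^{|c|}\bigr|\leq(1+y^2)^mR_{B^\perp}(p_\theta)\).
\item The sum of \(y^{|T|+|\rho_T+\xi|}\) over the sets \(T\) which are not \(\xi\)-balanced is at most \(2y(1+y^2)^m\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Cauchy--Schwarz inequality. With \(\zeta=(1-z)/(1+z)\), the MacWilliams identity reads
\begin{equation}\label{eq:mw}
\sum_{c\in B}(-1)^{\xi\cdot u}z^{|c|}=2^{-m}(1+z)^{2m}\sum_{T\subseteq J}\zeta^{|T|+|\rho_T+\xi|}.
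\end{equation}
We have \(|1+z|^2(1+|\zeta|^2)=2(1+y^2)\) and \(|\zeta|^2/(1+|\zeta|^2)=p_\theta\), which gives (b). For \(\zeta\in[0,1]\), the identity shows that the sum over \(T\) is largest when \(\xi=0\), and (c) follows. In (d), each term is at most \(y^{2|T|+1}+y^{2|\rho_T+\xi|+1}\), and \(T\mapsto\rho_T+\xi\) is a bijection.
\end{proof}

From now on \(k\leq n/2\) is even and large, and we fix the notation
\[
h=\lfloor n/2\rfloor,\quad m=\lceil n/2\rceil,\quad\ell=\ln m,\quad\kappa=k/2,\quad t=h-k,\quad p=\kappa/h.
\]
Thus \(\tau=t^2/(2h)\), \(1-2p=t/h\) and \(\tau/2\leq hp_0\leq\tau\). We let \(y\) correspond to this \(p\), and put \(\Theta=(1+y^2)^my^{-k}\). Standard binomial estimates give
\begin{equation}\label{eq:N}
N\asymp\Theta/\sqrt k,\qquad N\geq2^he^{-2\tau}/(h+1).
\end{equation}
Implied constants may depend on \(\varepsilon\).

An eventown lies in a maximal self-orthogonal code \(C\subseteq\F^n\), so our task is to bound \(A_k(C)\). Such a code has dimension \(h\) and contains every vector of even weight in \(C^\perp\). If \(n\) is even, let \(\bar C=C\). If \(n\) is odd, add a coordinate \(\infty\) and let \(\bar C\) be spanned by \(C\) and the all-ones vector, so that \(C=\{c\in\bar C:c_\infty=0\}\). In both cases \(\bar C\) is self-dual of length \(2m\). We fix \(I\) and \(J\) for it, with \(\infty\notin I\), and write \(R=R_{\bar C}\).

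\begin{definition}
A word \emph{splits} a pair of coordinates if it contains exactly one of them. A \emph{bundle} of \(C\) is a set of disjoint pairs such that the union of any two belongs to \(C\).
\end{definition}

By orthogonality, a word of \(C\) splits either all pairs of a bundle or none. In the first case we say that it splits the bundle.

\begin{example}\label{ex:codes}
Let \(P_g\) be the code spanned by \(g\) disjoint pairs. These pairs form a bundle, and the weight of a random word has mean \(g\) and variance \(g\). The extended Hamming code \(H_8\) has dimension \(4\) and enumerator \(1+14z^4+z^8\), so its weight has mean \(4\) but variance only \(2\). Its weights are also all divisible by \(4\). These two features will account for the two values of \(\tau_*\).
\end{example}

\section{Codes close to the atomic one}

We begin with the exact comparison, for codes which are mostly covered by bundles.

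\begin{prop}\label{prop:exact}
For every \(\varepsilon>0\) there is \(\gamma>0\) such that the following holds for large \(k\) and \(\tau\geq\frac12+\varepsilon\). Suppose that \(C\) has bundles with disjoint supports and at least \((1-\gamma)h\) pairs in total, and that at most \(N/h^2\) words of weight \(k\) split one of them. Then \(A_k(C)\leq N\), with equality only if the words of weight \(k\) form an atomic family.
\end{prop}

We need two lemmas.

\begin{lemma}\label{lem:gap}
There is an absolute \(c_0>0\) with the following property. If \(B\) is two-sided of length \(2h'\), and \(B\) and \(B^\perp\) have minimum weight at least \(3\), then \(R_B(p)\leq1-c_0\min(1,h'\hat p)\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(b) we may assume \(p=\hat p\), so \(y<\frac12\). Put \(w=h'p\). Call \(u\) good if \(|\Phi u|=|u|\), and let \(\beta\) be the \(\mu_p\)-measure of the other vectors. Then
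\[
1-R_B(p)=\tfrac12\sum_u\Bigl(\sqrt{\mu_p(u)}-\sqrt{\mu_p(\Phi u)}\Bigr)^2\geq\beta/8.
\]
No unit vector is good, so \(\beta\geq we^{-200}\) when \(w\leq100\).

Let \(w>100\). Choose \(u\) with law \(\mu_p\), and \(i\) uniformly. The probability that \(u_i=0\) and \(u+e_i=u'\) is \((1-p)\mu_p(u')|u'|/w\). Hence, with probability at least \(0.85-2\beta-w^{-1/2}\), we have \(u_i=0\) and both \(u\) and \(u+e_i\) are good. In that event \(d=|\Phi e_i|\) is odd, so \(d\geq3\), and \(\Phi u\) meets \(\Phi e_i\) in \((d-1)/2\) points. For good \(u\) we have \(\mu_p(u)=\mu_p(\Phi u)\), so Markov's inequality bounds the probability of the event by \(3p<0.45\). Thus \(\beta\geq0.15\).
\end{proof}

\begin{lemma}\label{lem:summand}
Let \(C'\) be a maximal self-orthogonal code of dimension \(h'\) without words of weight \(2\), where \(1\leq h'\leq\gamma h\), and let \(g=h-h'\). If \(\tau\geq\frac12+\varepsilon\), \(\gamma\) is small and \(k\) is large, then \(A_k(P_g\oplus C')\leq(1-c_1/h)N\), with \(c_1=c_1(\varepsilon)>0\).
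\end{lemma}

\begin{proof}
Necessarily \(h'\geq2\). If a coordinate vanishes on \(C'\), the length is odd and we delete that coordinate. So we may assume that \(C'^\perp\) has minimum weight at least \(3\). If the length is even, \(B=C'\) is two-sided. If it is odd, the two halves of its self-dual extension contain disjoint information sets of \(C'\), and deleting the remaining coordinate gives a two-sided code \(B\). In both cases Lemma~\ref{lem:gap} applies to \(B\), and \(W_{C'}(y)\leq W_B(y)\).

Suppose first that \(\tau\geq8/c_0\). For \(0\leq j\leq h'\) we have
\[
\frac1N\binom g{\kappa-j}=p^j(1-p)^{h'-j}\,\frac{\prod_{i<j}(1-\frac i\kappa)\prod_{i<h'-j}(1-\frac i{h-\kappa})}{\prod_{i<h'}(1-\frac ih)}\leq\frac hg\,p^j(1-p)^{h'-j}.
\]
Indeed, at most \(hx+2\) of the numbers \(i/\kappa\) and \(i/(h-\kappa)\) are at most \(x\), so the numerator is at most \(\prod_{i<h'-1}(1-i/h)\). Summing over the words of \(C'\), we get
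\[
A_k(P_g\oplus C')/N\leq(h/g)R_B(p)\leq(1+2h'/h)\bigl(1-c_0\min(1,h'\hat p)\bigr).
\]
We have \(h\hat p\geq\min(\kappa,\tau/2)\geq4/c_0\). So for \(\gamma\leq c_0/4\) the right side is at most \(1-2h'/h\).

Suppose now that \(\tau<8/c_0\). The function
\[
F(x)=\frac{2^g}{2\pi}\int_{-\pi}^\pi\cos^g(\theta/2)\cos(x\theta/2)\,d\theta
\]
equals \(\binom g{(g-x)/2}\) for integers \(x\equiv g\pmod2\). By Laplace's method, \(F(x\sqrt g)/F(0)\) converges uniformly to \(e^{-x^2/2}\), along with its first three derivatives. Since \(t^2/g\) is bounded and at least \(1+2\varepsilon\), we obtain
\[
F'(t)<0,\qquad F''(t)\asymp F(t)/g,\qquad\sup|F'''|=O(F(t)g^{-3/2}),
\]
with \(F''(t)>0\). Let \(h'+X\) and \(h'+X_0\) be the weights of random words of \(C'\) and \(P_{h'}\). Then \(A_k(P_g\oplus C')=2^{h'}\E F(t+X)\) and \(N=2^{h'}\E F(t+X_0)\). The coordinates of \(C'\) are pairwise independent fair bits, so \(\E X\in\{0,\frac12\}\) and \(\E X^2\leq(h'+1)/2\leq3h'/4\). On the other hand \(\E X_0=0\) and \(\E X_0^2=h'\). Each weight is a sum of two binomial variables and at most one bit, so both third absolute moments are \(O(h'^{3/2})\). Taylor's formula gives \(N\asymp2^{h'}F(t)\) and
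\[
A_k(P_g\oplus C')-N\leq2^{h'}\Bigl(-\tfrac18h'F''(t)+O\bigl(F(t)(h'/g)^{3/2}\bigr)\Bigr).
\]
The first term dominates when \(\gamma\) is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
The pairs of the bundles and the words of \(C\) splitting none of them span a self-orthogonal code. Extend it to a maximal one, \(C^+\). Words of weight \(2\) span direct summands, so \(C^+=P_g\oplus C'\), where \(g\geq(1-\gamma)h\) and \(C'\) has no word of weight \(2\). If \(g<h\), Lemma~\ref{lem:summand} gives \(A_k(C)\leq(1-c_1/h+h^{-2})N<N\).

Let \(g=h\). Suppose the union of two of the \(h\) pairs is not in \(C\). Then \(C\) cannot contain two unions of pairs which differ by exchanging these two. So it misses at least \(\binom{h-2}{\kappa-1}\geq N/h\) members of the atomic family, and again \(A_k(C)<N\). Otherwise the \(h\) pairs form a bundle. A word splitting it has weight at least \(h>k\), so every word of weight \(k\) is a union of pairs.
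\end{proof}

\section{An inverse theorem}

We next describe the two-sided codes for which the bound \(R_B\leq1\) is not far from sharp. All distances are Hamming distances.

\begin{lemma}\label{lem:chang}
Let \(0<q\leq0.15\), \(0<\delta\leq0.1\) and \(L\geq\ln(1/\delta)\). Let \(\nu\leq e^{4L}\mu_q\) be a probability measure on \(\F^I\). There are a subspace \(V\) of dimension \(O(L)\) and a set \(Z\subseteq I\) of size \(O(L^2/(\delta^2q))\) such that, for \(U=V+\F^Z\),
\[
\nu(\xi\cdot u=1)\geq\begin{cases}(1-\delta)q&\text{if }\operatorname{dist}(\xi,U)=1,\\ 3q/2&\text{if }\operatorname{dist}(\xi,U)\geq2.\end{cases}
\]
\end{lemma}

\begin{proof}
Call \(\xi\) small if \(\nu(\xi\cdot u=1)<3q/2\). Put \(d=\lceil100L\rceil\) and \(Q=\lceil100L/q\rceil\). Suppose \(\xi_1,\dots,\xi_d\) are small, each at distance more than \(Q\) from the span of the previous ones. By Markov's inequality, the event that at most \(0.3d\) of the bits \(\xi_i\cdot u\) equal \(1\) has \(\nu\)-probability at least \(\frac14\). It consists of at most \(2^{0.9d}\) values of these bits. By Fourier inversion, each value has \(\mu_q\)-probability at most \(2^{-d}+(1-2q)^Q\). Hence \(\frac14\leq e^{4L}(2^{-d/10}+2^de^{-200L})\), which is false. A maximal such sequence therefore spans a space \(V\) of dimension less than \(d\), and every small \(\xi\) is within distance \(Q\) of \(V\).

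Let \(\psi(a)=(1-(1-2q)^a)/2\), and start with \(Z=\emptyset\). Suppose some small \(\xi\) has distance \(a\geq1\) from \(V+\F^Z\) and satisfies \(\nu(\xi\cdot u=1)\leq(1-\delta)\psi(a)\). Write \(\xi=\eta+s\), where \(\eta\in V\) and \(|s\setminus Z|=a\), and add \(s\) to \(Z\). Repeat as long as possible. This produces vectors \(\xi_i=\eta_i+s_i\) and integers \(a_i\leq Q\). Put \(\Psi=\sum\psi(a_i)\).

Consider the event that at most \((1-\delta/2)\Psi\) of the bits \(\xi_i\cdot u\) equal \(1\). By Markov's inequality its \(\nu\)-probability is at least \(\delta/2\). Now fix a linear functional \(\omega\) on \(V\). Each \(s_i\) has \(a_i\) coordinates which do not occur earlier. So under \(\mu_q\) the bit \(\omega(\eta_i)+s_i\cdot u\) equals \(1\) with probability at least \(\psi(a_i)\), whatever the earlier bits are. Chernoff's bound and a union bound over \(\omega\) give
\[
\delta/2\leq e^{4L}2^de^{-\delta^2\Psi/8},
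\]
so \(\Psi=O(L/\delta^2)\). By concavity \(\psi(a)\geq a/(4Q)\) for \(a\leq Q\), whence \(|Z|\leq4Q\Psi\). The conclusion holds because the process has stopped, \(\psi(1)=q\), and \((1-\delta)\psi(2)>3q/2\).
\end{proof}

\begin{prop}\label{prop:inverse}
Let \(q,\delta,L\) be as in Lemma~\ref{lem:chang}, with \(\delta^2mq\geq12L\), and suppose \(R(q)\geq e^{-L}\). Then there are \(V,Z,U\) of the sizes given there, a set \(J_0\subseteq J\) and an injection \(\pi\colon J_0\to I\setminus Z\) such that \(\rho_j+e_{\pi(j)}\in U\) for all \(j\in J_0\), and
\[
r:=m-|J_0|+\dim U=O\bigl(\delta m+L^2/(\delta^2q)\bigr).
\]
\end{prop}

\begin{proof}
Let \(E\subseteq\bar C\) be defined by \(|v|\leq(1+\delta)mq\). Its complement has \(\mu^J_q\)-measure at most \(e^{-4L}\). Lemma~\ref{lem:basic}(a) gives \(e^{-L}\leq\mu^I_q(E)^{1/2}+e^{-2L}\), so \(\mu^I_q(E)\geq e^{-4L}\). Apply Lemma~\ref{lem:chang} to \(\nu=\mu^I_q(\,\cdot\mid E)\), and note that \(\sum_j\nu(\rho_j\cdot u=1)\leq(1+\delta)mq\).

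The rows are linearly independent, so at most \(\dim U\) of them lie in \(U\). It follows that at most \(4\delta m+2\dim U\) rows have distance at least \(2\) from \(U\). Each remaining row satisfies \(\rho_j+e_{\pi(j)}\in U\) for some \(\pi(j)\notin Z\). By independence again, \(\pi\) becomes injective after discarding at most \(\dim U\) indices.
\end{proof}

For the rest of this section we keep these data. Let \(m_1(c)\) be the number of pairs \(\{j,\pi(j)\}\) split by \(c\in\bar C\), and let \(m_0(c)=|J_0|-m_1(c)\). Let \(D\subseteq\bar C\) be the subcode of unions of these pairs. It contains every word which vanishes outside the pairs and has \(u\perp U\), so its codimension is at most \(2r\).

\begin{lemma}\label{lem:typical}
Let \(0<p'\leq\frac12\) and \(\Lambda>0\). Outside a set of \(\mu^I_{p'}\)-measure at most \(2^{\dim V+2}e^{-2\Lambda}\), the sums of \(u_{\pi(j)}-p'\) over the split pairs and over the unsplit pairs have absolute values at most \(\sqrt{\Lambda m_1}\) and \(\sqrt{\Lambda m_0}\).
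\end{lemma}

\begin{proof}
The set of split pairs is a function of \(u|_Z\) and of the functional that \(u\) induces on \(V\). Substitute a fixed functional and condition on \(u|_Z\). The bits \(u_{\pi(j)}\) remain independent, so Hoeffding's inequality applies. Now sum over the functionals.
\end{proof}

\begin{lemma}\label{lem:decay}
Let \(D'\subseteq D\) be a subspace of codimension at most \(r'\) in \(\bar C\). Let \(E\subseteq\bar C\) be a union of cosets of \(D'\) on which \(m_0\geq M\), where \(pM\geq6r'\). Then for \(|\theta|\leq\pi/4\),
\[
|W_E(ye^{i\theta})|\leq e^{-pM\theta^2/4}W_E(y)+e^{-pM/8}(1+y^2)^m.
\]
\end{lemma}

\begin{proof}
We first check that an affine subspace \(X\subseteq\F^S\) of codimension at most \(r'\) satisfies
\begin{equation}\label{eq:affine}
\bigl|\E_{x\in X}e^{2i\theta|x|}\bigr|\leq(\cos\theta)^{|S|-2r'}.
\end{equation}
Parametrize \(X\) by at least \(|S|-r'\) free coordinates. The other coordinates contribute a factor of modulus \(1\), whose Fourier transform is supported on a subspace \(\Xi\) of dimension at most \(r'\). By Parseval and Cauchy--Schwarz, the square of the left side is at most \(\mu_{\sin^2\theta}(\Xi)\). An element of \(\Xi\) is determined by at most \(r'\) coordinates, so this measure is at most \((\cos^2\theta)^{|S|-2r'}\).

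On a coset of \(D'\), the set of split pairs and the coordinates outside the pairs are constant. The values on the unsplit pairs run over an affine subspace \(X\subseteq\F^{m_0}\) of codimension at most \(r'\), with fibers of equal size at most \(2^{m_1}\). So, up to a phase, the coset contributes
\[
a\sum_{x\in X}\mu_p(x)e^{2i\theta|x|},\qquad0<a\leq(2y)^{m_1}(1+y^2)^{m_0}\leq(1+y^2)^m.
\]
Sample \(\mu_p\) by choosing \(S\) with law \(\mu_{2p}\), and then \(x\) uniformly in \(\F^S\). When \(|S|\geq pM\), inequality \eqref{eq:affine} for \(X\cap\F^S\) gains a factor \(e^{-pM\theta^2/4}\). The event \(|S|<pM\) has probability at most \(e^{-pM/4}\), and there are at most \(2^{r'}\leq e^{pM/8}\) cosets.
\end{proof}

\section{The critical window}

In this section we assume \(\frac12\leq\tau\leq\ell^3\). Then \(p=\frac12-o(1)\), \(N\asymp\Theta/\sqrt m\), and \(y=e^{-\lambda}\) with \(\lambda=O(\sqrt{\tau/m})\).

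\subsection{A local limit theorem}

Let \(\varphi_a\) be the centered Gaussian density of variance \(a\). For \(-1<s\leq1\) put
\[
G_\tau(s)=\frac{\varphi_{h(1+s)/2}(t)}{\varphi_h(t)}=\sqrt{\frac2{1+s}}\exp\Bigl(-\tau\,\frac{1-s}{1+s}\Bigr),
\]
and let \(G_\tau(-1)=0\). Let \(K=\{c\in C:|c|\equiv k\pmod4\}\).

\begin{theorem}\label{thm:local}
There are a set \(J_1\subseteq J\setminus\{\infty\}\) and a map \(\pi_1\colon J_1\to I\) such that
\[
\frac{A_k(C)}N=2^{1-h}\sum_{c\in K}G_\tau(f(c))+O(\ell^{-9}),\qquad\text{where }f(c)=\frac1m\sum_{j\in J_1}(-1)^{c_j+c_{\pi_1(j)}}.
\]
\end{theorem}

We treat low and high frequencies in separate lemmas. We may assume \(K\neq\emptyset\). Both \(|c|/2\bmod2\) and \(c_\infty\) are linear on \(\bar C\). So \(K\) is a coset of a subspace of index at most \(4\), and its indicator function is an average of functions \(\pm(-1)^{\xi\cdot u}\).

\begin{lemma}\label{lem:low}
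One can choose \(J_1\) and \(\pi_1\) so that, for \(x=\lambda-i\theta\), \(z=e^{-x}\) and \(|\theta|\leq\ell^{31}/\sqrt m\),
\[
W_K(z)=z^m\sum_{c\in K}e^{mx^2(1+f(c))/4}+O\bigl(m^{-1/5}(1+y^2)^m\bigr).
\]
\end{lemma}

\begin{proof}
Put \(b=\ell^{70}\). Call \(j\) clustered if at least \(m^{3/4}\) rows are within distance \(2b\) of \(\rho_j\). Among the clustered rows choose a maximal set of \emph{centers} at mutual distances more than \(4b\); there are at most \(m^{1/4}\) of them. For clustered \(j\) write \(\rho_j=o_j+d_j\), with \(o_j\) a center and \(|d_j|\leq4b\). Let \(H\) be the set of coordinates lying in more than \(m^{1/2}\) of the \(d_j\), so \(|H|\leq4bm^{1/2}\). Put \(l_j=d_j\setminus H\). Let \(J_1\) consist of the clustered \(j\) for which \(l_j\) is a single point, and call this point \(\pi_1(j)\).

Fix \(\xi\), and let \(T\) have law \(\mu_q\), where \(q=p_\theta=O(\ell^{62}/m)\). We claim that each of the following events has probability \(O(b^3m^{-1/4})\).
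\begin{enumerate}[(1)]
\item \(|T|>b\).
\item \(|T|\leq b\), and \(T\) is \(\xi\)-balanced and contains an unclustered \(j\).
\item \(T\) contains a clustered \(j\) with \(l_j=\emptyset\).
\item \(T\) contains distinct clustered \(j,j'\) with \(l_j\cap l_{j'}\neq\emptyset\).
\item All elements of \(T\) are clustered, and the vector \(o_T=\xi+\sum_{j\in T}o_j\) has weight at most \(5b^2\) and meets \(l_j\) for some \(j\in T\).
\end{enumerate}
Chernoff's bound handles (1). For (3), independence of the rows allows at most \(m^{1/4}+|H|\) such \(j\). For (4), there are at most \(4bm^{3/2}\) such pairs. For (2) and (5), write \(T=T'\sqcup\{j\}\). Since \(\mu_q(T)\leq2q\mu_q(T')\), it is enough to count the possible \(j\) for each \(T'\). In (2) their rows are within distance \(2b\) of each other, so there are fewer than \(m^{3/4}\). In (5), each choice of the center \(o_j\) determines \(o_T\) and leaves at most \(5b^2m^{1/2}\) possibilities. This proves the claim.

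Suppose none of these events occurs. If \(T\) is \(\xi\)-balanced, its elements are clustered and \(|o_T|\leq b+4b^2\). So \(\rho_T+\xi\) contains the disjoint nonempty sets \(l_j\), \(j\in T\). Comparing weights, we find
\begin{equation}\label{eq:paired}
T\subseteq J_1\quad\text{and}\quad\xi+\sum_{j\in T}(\rho_j+e_{\pi_1(j)})=0.
\end{equation}
Conversely, \eqref{eq:paired} implies that \(T\) is \(\xi\)-balanced, since \(\pi_1\) is injective on \(T\).

Now use Lemma~\ref{lem:basic}(d) with \(|\zeta|\) in place of \(y\). Up to \(O(m^{-1/5}(1+|\zeta|^2)^m)\), the sum over \(T\) in \eqref{eq:mw} equals
\[
\sum_{T\text{ as in }\eqref{eq:paired}}\zeta^{2|T|}=2^{-m}\sum_{c\in\bar C}(-1)^{\xi\cdot u}\prod_{j\in J_1}\bigl(1+\zeta^2(-1)^{c_j+c_{\pi_1(j)}}\bigr).
\]
We have \(\zeta=\tanh(x/2)\) and \(((1+z)/2)^{2m}=z^m\cosh^{2m}(x/2)\). With relative error \(O(m^{-1/2})\), the product is \(e^{mx^2f(c)/4}\) and \(\cosh^{2m}(x/2)\) is \(e^{mx^2/4}\). This stays true after removing \(\infty\) from \(J_1\). Averaging over \(\xi\) with the appropriate signs gives the lemma.
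\end{proof}

Put \(\sigma=\sqrt m\,\ell^{-30}\). For \(E\subseteq K\) we define the smoothed count
\[
S(E)=\sum_{c\in E}y^{|c|-k}\varphi_{\sigma^2}(|c|-k)=e^{\lambda^2\sigma^2/2}\sum_{c\in E}\varphi_{\sigma^2}(|c|-k+\lambda\sigma^2).
\]

\begin{lemma}\label{lem:high}
We have \(A_k(C)=4S(K)+O(\ell^{-9}N)\).
\end{lemma}

\begin{proof}
For \(E\subseteq K\) and \(z=ye^{i\theta}\),
\begin{equation}\label{eq:fourier}
A_k(E)=\frac2\pi\int_{-\pi/4}^{\pi/4}\frac{W_E(z)}{z^k}\,d\theta,\qquad4S(E)=\frac2\pi\int_{\mathbb R}\frac{W_E(z)}{z^k}e^{-\sigma^2\theta^2/2}\,d\theta,
\end{equation}
and \(|W_E(z)z^{-k}|\leq\Theta\). Let \(\theta_1=\ell^{17}/\sqrt m\). Call \(E\) smooth if \(|W_E(z)z^{-k}|\leq m^{-2}\Theta\) for \(\theta_1\leq|\theta|\leq\pi/4\). For smooth \(E\), the two quantities in \eqref{eq:fourier} differ by \(O(\Theta(\sigma^2\theta_1^3+m^{-2}))=O(\ell^{-9}N)\).

In this range of \(\theta\) we have \(\ell^{32}/m\leq p_\theta\leq0.15\). By Lemma~\ref{lem:basic}(c), either \(K\) is smooth, and there is nothing left to prove, or \(R(q)\geq m^{-2}\) for some \(q\) in this interval. In the latter case apply Proposition~\ref{prop:inverse} with \(L=2\ell\) and \(\delta=\ell^{-10}\), which gives \(r=O(m\ell^{-10})\). Let \(M=m\ell^{-8}\) and \(K'=\{c\in K:m_0(c)\geq M\}\). This set is a union of cosets of a subspace of index at most \(4\) in \(D\), so it is smooth by Lemma~\ref{lem:decay}.

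It remains to consider \(K''=K\setminus K'\). For every word,
\[
|c|-m=\sum_{\text{unsplit pairs}}(2u_{\pi(j)}-1)+\sum_{i\text{ outside the pairs}}(c_i-\tfrac12).
\]
For uniform \(c\in\bar C\), the last sum consists of two sums, over \(I\) and over \(J\), each of at most \(r\) independent terms. Apply Hoeffding's inequality to these, and Lemma~\ref{lem:typical} with \(p'=\frac12\) and \(\Lambda=\ell^6\) to the first sum. We find that all but \(2^me^{-\ell^6}\) words of \(K''\) have weight \(m+O(\sqrt m/\ell)\). Since \(m-k\geq\sqrt h\), such words do not have weight \(k\), and each contributes at most \(e^{-\ell^{59}}\) to \(S\). Every other word contributes at most \(1\). By \eqref{eq:N}, both \(A_k(K'')\) and \(S(K'')\) are \(O(N/m)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Insert Lemma~\ref{lem:low} into the second integral of \eqref{eq:fourier}. The main term, divided by \(z^k\), is \(O(\Theta)\) for all real \(\theta\), so the range \(|\theta|>\ell/\sigma\) is negligible for it as well as for \(W_K\). Computing the Gaussian integral gives
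\[
S(K)=e^{\lambda^2\sigma^2/2}\sum_{c\in K}\varphi_{m(1+f(c))/2+\sigma^2}(m-k+\lambda\sigma^2)+O(m^{-1/6}N).
\]
Also \(N=2^{h+1}\varphi_h(t)(1+O(m^{-1/2}))\). Divided by \(\varphi_h(t)\), each summand is \(G_\tau(f(c))+O(\ell^{-50})\). Indeed, \(s\) and \(\tau\) are perturbed by \(O(\ell^{-57})\), and the partial derivatives of \(G_\tau(s)\) are \(O(\tau)\) in the relevant range. We conclude by Lemma~\ref{lem:high}.
\end{proof}

\subsection{An extremal inequality}

The constant \(\tau_0=\frac32\ln2\) is characterized by \(G_{\tau_0}(0)=\frac12\). We write \(G=G_{\tau_0}\).

\begin{lemma}\label{lem:extremal}
Let \(f=\sum x_\chi\chi\) be a combination of nontrivial characters of a finite \(\F\)-vector space, with \(x_\chi\geq0\) and \(\sum x_\chi\leq1\). Then \(\E G(f)\leq\frac12\).
\end{lemma}

\begin{proof}
We have \(\E f=0\) and \(\E f^3\geq0\). Moreover,
\[
f(c)+f(c+c')=2\sum_{\chi(c')=1}x_\chi\chi(c)\geq-1-f(c').
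\]
So if \(f(c')\leq-\frac34\), translation by \(c'\) maps \(\{f\leq-\frac34\}\) into \(\{f\geq\frac12\}\). Hence \(\Prob(f\leq-\frac34)\leq\Prob(f\geq\frac12)\).

Put \(\alpha=G'(0)=\tau_0-\frac14=0.7897\ldots\), \(\beta=\alpha-\frac34\) and \(P(s)=\frac12+\alpha s-\frac14s^3\). It is now enough to show that
\[
G\leq P+\beta\text{ on }[-1,-\tfrac34],\qquad G\leq P\text{ on }[-\tfrac34,\tfrac12],\qquad G\leq P-\beta\text{ on }[\tfrac12,1].
\]
The function \(G\) is increasing, and \(G''=G\cdot(1+s)^{-2}(w^2-3w+\frac34)\), where \(w=2\tau_0/(1+s)\). So it is convex up to \(s=-0.236\ldots\) and concave from there to \(1\).
\begin{itemize}
\item On \([-1,-\frac34]\), convexity and \(G(-\frac34)=2^{-9}\) give \(G\leq(1+s)/128\), while \(P+\beta\geq\beta(1+s)\).
\item On \([-\frac34,-\frac12]\), \(P\) lies above its tangent at \(-\frac34\). At the endpoints this tangent exceeds \(0.013\) and \(0.105\), while \(G\) is below \(0.002\) and \(0.089\).
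\item On \([-\frac12,0]\) we have \(G\leq\frac12+\alpha s\leq P\). The first inequality holds at \(-\frac12\) and on the concave part, hence in between.
\item On \([0,\frac12]\) we have \(G''\leq\frac12\cdot\frac49\cdot(-1.16)<-\frac14\), so \(G\leq\frac12+\alpha s-\frac18s^2\leq P\).
\item On \([\frac12,1]\), \(P-\beta\) is concave, with values \(0.823\ldots\), \(0.912\ldots\) and \(1\) at \(\frac12\), \(\frac23\) and \(1\). The tangent of \(G\) at \(\frac12\) takes the values \(0.816\ldots\) and \(0.896\ldots\) at the first two points. The tangent at \(1\) takes the values \(0.910\ldots\) and \(1\) at the last two.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:window}
Suppose \(\tau_*+\varepsilon\leq\tau\leq\ell^3\) and \(A_k(C)\geq N\). Then \(C\) has a bundle of \(h-O(h\ell^{-9})\) pairs, which is split by at most \(N/h^2\) words of weight \(k\).
\end{prop}

\begin{proof}
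Write the function \(f\) of Theorem~\ref{thm:local} as \(\sum x_\chi\chi\), over the characters of \(C\). The \(mx_\chi\) pairs \(\{j,\pi_1(j)\}\) giving the character \(\chi\) form a bundle. Indeed, the sum of two of them has even weight and is orthogonal to \(C\), so it lies in \(C\). They are disjoint because no nonzero word is supported in \(J\). We claim that \(\max x_\chi\geq1-O(\ell^{-9})\).

Suppose that \(\chi_0(c)=(-1)^{|c|/2}\) is nontrivial on \(C\). Then \(|K|=2^{h-1}\). Since \(G_{1/2}\leq1\), we have \(G_\tau(s)\leq e^{-\varepsilon(1-s)/2}\), and Theorem~\ref{thm:local} shows that the mean of \(f\) on \(K\) is \(1-O(\ell^{-9})\). Only \(1\) and \(\chi_0\) have nonzero mean on \(K\). If \(x_1>0\), then \(C\) has a word of weight \(2\). This word splits the bundle of \(\chi_0\), so \(x_{\chi_0}\leq2/m\). The claim follows.

Suppose that \(\chi_0\) is trivial. Then \(4\mid k\) and \(K=C\). Also \(n\equiv0,\pm1\pmod8\), as one sees by evaluating the MacWilliams identity for \(C\) at \(z=i\). So \(\tau\geq\tau_0+\varepsilon\) and \(G_\tau(s)\leq G(s)e^{-\varepsilon(1-s)/2}\). There is no word of weight \(2\), so \(x_1=0\), and
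\[
\tfrac12-O(\ell^{-9})\leq\E G_\tau(f)\leq\E G(f)\leq\tfrac12
\]
by Theorem~\ref{thm:local} and Lemma~\ref{lem:extremal}. It follows that \(\E[G(f)(1-f)]=O(\ell^{-9})\). As \(0\leq G\leq1\) and \(\E f=0\), we get \(\E|f|\geq2\E[G(f)f]\geq1-O(\ell^{-9})\). Now \(\max x_\chi\geq\sum x_\chi^2=\E f^2\) proves the claim.

Let \(g\) be the size of the largest of these bundles. A word of weight \(k\) which splits it has weight at most \(m-g-t\) outside it. So it has weight at most \((m-g-t)/2\) on the \(m-g\) remaining coordinates of \(I\), or on those of \(J\). By Hoeffding's inequality there are at most \(2^{m+1}e^{-\tau\ell^8}\) such words, which is less than \(N/h^2\) by \eqref{eq:N}.
\end{proof}

\section{The threshold}

Beyond the window we find bundles by counting balanced sets.

\begin{lemma}\label{lem:slice}
Fix \(a,\gamma>0\), and let \(b\to\infty\) with \(b/m\to0\). Suppose a proportion at least \(a\) of the \(b\)-subsets of \(J\) are balanced. Then for every \(J'\subseteq J\setminus\{\infty\}\) with \(|J'|\geq\gamma m\), the code \(C\) has a bundle of at least \(a^2\gamma m/8\) pairs, each joining \(J'\) to \(I\).
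\end{lemma}

\begin{proof}
Choose a uniform \((b-1)\)-subset \(T'\) of \(J\), and then independent uniform \(j,j'\in J'\setminus T'\). A given \(b\)-set \(T\) equals \(T'\cup\{j\}\) with probability at least \(|T\cap J'|/(|J'|\binom m{b-1})\). For almost all \(T\) this is \((1-o(1))/\binom mb\). So \(T'\cup\{j\}\) is balanced with probability at least \(a/2\). By Cauchy--Schwarz, \(T'\cup\{j\}\) and \(T'\cup\{j'\}\) are both balanced with probability at least \(a^2/4\).

In that event \(\rho_j+\rho_{j'}\) has even weight \(2d\), and the \(b\)-set \(\rho_{T'}+\rho_j\) contains \(d\) of its points. For given \(j,j'\) there are at most \((4b/m)^d\binom mb\) such \(b\)-sets, and each determines \(T'\). Hence the case \(d\geq2\) has probability \(O(b/m)\), and so does the case \(j=j'\). Some \(j_0\in J'\) therefore has at least \(a^2|J'|/8\) partners \(j\in J'\) for which \(d_j=\rho_j+\rho_{j_0}\) has weight \(2\).

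The words \((d_j,\{j_0,j\})\) are pairwise orthogonal, so any two of the \(d_j\) share exactly one point. As there are more than three of them, they have the form \(d_j=\{i_0,i_j\}\). The pairs \(\{j,i_j\}\) form the required bundle.
\end{proof}

\begin{prop}\label{prop:far}
Let \(\gamma>0\) and let \(k\) be large. If \(\tau\geq\ell^3\) and \(A_k(C)\geq N\), then \(C\) has bundles as in Proposition~\ref{prop:exact}.
\end{prop}

\begin{proof}
Otherwise there is a sequence of counterexamples along which \(k\to\infty\) and \(p\) converges. We first show that, for some \(\eta>0\) and far enough along the sequence,
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{for every \(J'\subseteq J\setminus\{\infty\}\) with \(|J'|\geq\gamma m/2\) there is a bundle of at least \(\eta m\) pairs joining \(J'\) to \(I\).}
\end{equation}

Suppose \(p\to0\). At most \(\binom m{\min(b,k-b)}\) words \((\rho_T,T)\) of weight \(k\) have \(|T|=b\). The sum of these bounds over \(b\neq\kappa\) is \(o(\binom m\kappa)\), while \(N\geq\frac12\binom m\kappa\). So at least a third of the \(\kappa\)-subsets are balanced, and Lemma~\ref{lem:slice} gives \eqref{eq:star}.

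Suppose \(p\) stays away from \(0\). We claim that \(R(\hat p)=R(p)\) does too. We have \(R(p)\geq N/\Theta\geq1/m\) and \(m\hat p\geq\ell^3/2\). So Proposition~\ref{prop:inverse} applies with \(q=\hat p\), \(L=\ell\) and \(\delta=\ell^{-1/3}\), and gives \(r=o(m)\). Let \(E=\{c\in\bar C:m_0(c)\geq m/2\}\). A word outside \(E\) has \(m_1\geq m/3\). Unless it lies in the exceptional set of Lemma~\ref{lem:typical} for \(p'=p\) and \(\Lambda=\ell^2\), it satisfies
\[
\sum_{j\in J_0}(v_j-p)\geq(1-2p)m_1-2\ell\sqrt m\geq t/3-2\ell\sqrt m\geq\ell\sqrt m.
\]
The last event has \(\mu^J_p\)-measure at most \(e^{-2\ell^2}\). By Lemma~\ref{lem:basic}(a), at most \(\Theta/m\) words of weight \(k\) lie outside \(E\). For \(E\) itself, positivity of the Fej\'er kernel and Lemma~\ref{lem:decay} give
\[
A_k(E)\leq\frac4\pi\,y^{-k}\int_{-\pi/4}^{\pi/4}|W_E(ye^{i\theta})|\,d\theta=O\bigl(\Theta R(p)/\sqrt m+\Theta/m\bigr).
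\]
Comparing with \eqref{eq:N} proves the claim.

If \(p\to\frac12\), then \(\hat p\to0\) and \(m\hat p\to\infty\). By Lemma~\ref{lem:basic}(d), the balanced sets have \(\mu_{\hat p}\)-measure at least \(R(\hat p)-o(1)\). So Lemma~\ref{lem:slice} applies for some \(b\) between \(m\hat p/2\) and \(2m\hat p\), and gives \eqref{eq:star}. In the remaining case \(\hat p\) stays away from \(0\). Apply Proposition~\ref{prop:inverse} again, now with constant \(L\) and \(\delta\), chosen so that \(r\leq\gamma m/4\). The space \(U\) then has bounded size, and the pairs with a given value of \(\rho_j+e_{\pi(j)}\) form a bundle. So \eqref{eq:star} follows from the pigeonhole principle.

Using \eqref{eq:star} repeatedly, we obtain at most \(1/\eta\) bundles which are disjoint on \(J\) and have at least \((1-\gamma)h\) pairs in total. They are also disjoint on \(I\): otherwise a word of weight \(4\) coming from one of them would split another. A word splitting a bundle of \(g\geq\eta m\) pairs has at least \(g/2\) ones on its \(I\)-side or on its \(J\)-side. By Hoeffding's inequality and Lemma~\ref{lem:basic}(a), at most
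\[
2\Theta e^{-(1/2-p)^2g}\leq2\Theta e^{-\eta\tau/2}=o(N/h^2)
\]
such words have weight \(k\). So the codes were not counterexamples.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
For every \(\varepsilon>0\) there is \(k_0\) such that the following holds for all even \(k\geq k_0\) and all \(n\geq2k\).
\begin{enumerate}[(i)]
\item If \(\tau\geq\tau_*+\varepsilon\), a \(k\)-uniform eventown on \(n\) points has at most \(N\) members, with equality only for an atomic family.
\item If \(\tau\leq\tau_*-\varepsilon\), there is one with more than \(N\) members.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), extend an eventown with at least \(N\) members to a maximal self-orthogonal code \(C\). By Proposition~\ref{prop:window} or Proposition~\ref{prop:far}, the hypotheses of Proposition~\ref{prop:exact} hold. So the eventown is atomic.

For (ii) we may assume \(\varepsilon\leq\frac14\). We use Example~\ref{ex:codes} and the classical local limit theorem for independent lattice variables. If \(\tau\leq\frac12-\varepsilon\), let \(C\) be the sum of \(l=\lfloor\varepsilon h/2\rfloor\) copies of \(H_8\) and of \(P_{h-4l}\), with a zero coordinate added when \(n\) is odd. Its weight has mean \(h\), variance \((1-\varepsilon)h+O(1)\) and span \(2\). Therefore
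\[
\ln\frac{A_k(C)}N=-\frac12\ln(1-\varepsilon)-\frac{\tau\varepsilon}{1-\varepsilon}+o(1)\geq\frac{\varepsilon^2}{2(1-\varepsilon)}+o(1).
\]
If \((n,k)\) is resonant, take \(\lfloor n/8\rfloor\) copies of \(H_8\). Add a zero coordinate if \(n\equiv1\pmod8\), and the simplex code of length \(7\) if \(n\equiv-1\pmod8\). This code has dimension \(h\), and its weight has mean \(h+O(1)\), variance \(h/2+O(1)\) and span \(4\). So \(A_k(C)/N=2\sqrt2\,e^{-\tau}+o(1)\geq e^\varepsilon+o(1)\).
\end{proof}

For fixed \(k\), the parameter \(\tau\) is nondecreasing in \(n\), and it equals \((n-2k)^2/(8k)+o(1)\) when \(n-2k=O(\sqrt k)\). If \(4\mid k\), every multiple \(n\) of \(8\) gives a resonant pair. This yields:

\begin{corollary}\label{cor:threshold}
We have \(n_0(k)=2k+(2+o(1))\sqrt k\) for \(k\equiv2\pmod4\), and \(n_0(k)=2k+(\sqrt{12\ln2}+o(1))\sqrt k\) for \(k\equiv0\pmod4\).
\end{corollary}

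\begin{remark}
Since each \(n_0(k)\) is finite \cite{FT}, there is an absolute constant \(a\) such that \(n_0(k)\leq2k+a\sqrt k\) for every even \(k\geq2\). The sharp constants do require \(k\) to be large. The pair \((26,8)\) is not resonant and has \(\tau=25/26\), yet the \(759\) Golay words outnumber the \(\binom{13}4=715\) members of the atomic family.
\end{remark}

\end{document}
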